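\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\fH}{\mathfrak H}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}

\title{Connectivity of intersections\\ of higher rank tropical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

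\begin{document}

\begin{abstract}
We prove a connectedness theorem of Fulton--Hansen type for tropical varieties over valued fields of any finite rank and any characteristic. The tropicalizations of irreducible subvarieties $X_1,\dots,X_r$ of a torus have a path connected intersection, provided that its expected dimension is positive in every nontrivial quotient torus. Their stable intersection is then the tropicalization of an irreducible variety. The case $r=1$ contains the connectivity theorem of Foster and Ranganathan. We show that the hypothesis is sharp, bound the number of components in the boundary case, and obtain a tropical Bertini theorem for a Zariski open set of linear spaces.
\end{abstract}

\maketitle

\section{Introduction}

Connectivity is one of the basic structural properties of tropical varieties. Over a rank-$1$ valued field, the tropicalization of a geometrically irreducible variety is connected~\cite{EKL}, is connected through codimension one~\cite{CP}, and satisfies a Balinski-type strengthening of this property~\cite{MY,GHM}. Foster and Ranganathan~\cite{FR} extended the first of these statements to valuations of higher rank, answering a question of Banerjee.

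These results concern one variety at a time. The aim of this paper is to treat intersections of tropical varieties, in every rank. Such an intersection need not be pure or balanced. The model is the theorem of Fulton and Hansen~\cite{FH} that irreducible subvarieties of $\PP^n$ whose codimensions add up to less than $n$ have a connected intersection. In a torus this count is not enough: for plane curves $C_1$ and $C_2$, the tropicalizations of the surfaces $C_1\times\Gm$ and $C_2\times\Gm$ in $\Gm^3$ may meet in several parallel lines. We show that it suffices to make the same count in every quotient torus.

\subsection{Hahn tropicalization}
Let $\Gamma=\RR^{(k)}$ be the group $\RR^k$ with the lexicographic order, and let $K$ be a field with a valuation $\nu:K^\times\to\Gamma$. Let $T$ be a split torus of positive dimension with character lattice $M$, and put $N_\Gamma=\Hom(M,\Gamma)$. For a closed subvariety $X\subset T$, the set $\trop(X)\subset N_\Gamma$ consists of the restrictions to $M$ of the valuations $K[X]\to\Gamma\sqcup\{\infty\}$ that extend $\nu$. It carries a Euclidean topology and an order topology.

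This set is unchanged by valued extension of $K$; see Section~\ref{sec:transfer}. \emph{We therefore assume that $K$ is algebraically closed and that $\nu$ is surjective.} Over other fields, ``irreducible'' should be read as ``geometrically irreducible''.

A \emph{polyhedron} in $N_\Gamma$ is a set defined by finitely many inequalities $\langle u,v\rangle\geq\gamma$, with $u\in M$ and $\gamma\in\Gamma$. Polyhedra are convex over $\RR$, and so are path connected in the Euclidean topology. They are also definably path connected in the order topology. This follows by induction on the rank of $M$, since forgetting a coordinate maps a polyhedron onto a polyhedron, with intervals as fibers and with a continuous definable section.

For $j\geq0$, a set is \emph{connected through dimension $j$} if it is a finite union of polyhedra of dimension greater than $j$, any two of which are joined by a chain whose consecutive members meet in dimension at least $j$. Such a set is path connected in both of the senses above.

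\subsection{Stable intersections and expected dimensions}
Fix irreducible closed subvarieties $X_1,\dots,X_r$ of $T$. For the quotient $\pi:T\to T'$ by a subtorus, define the \emph{expected dimension}
\[
e(\pi)\ =\ \dim T'-\sum_{i=1}^r\codim_{T'}\overline{\pi(X_i)}\ =\ \sum_{i=1}^r\dim\pi(X_i)-(r-1)\dim T'.
\]
We call $\pi$ \emph{nontrivial} if $\dim T'>0$.

Let $L$ be an algebraically closed $\Gamma$-valued extension of $K$. A tuple $t=(t_1,\dots,t_r)\in T(L)^r$ is \emph{generic} if its coordinates have valuation zero and their residues are algebraically independent over the residue field of $K$. The \emph{stable intersection} of the $\trop(X_i)$ is
\[
\trop(t_1X_1\cap\dots\cap t_rX_r)\ \subset\ \trop(X_1)\cap\dots\cap\trop(X_r),\qquad t\text{ generic}.
\]
It does not depend on $L$ or $t$. For $k=1$ it is the usual stable intersection~\cite{OP,JY}.

\subsection{Main results}

\begin{mainthm}\label{A}
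Suppose that $e(\pi)>0$ for every nontrivial quotient $\pi$ of $T$, and put $e=e(\mathrm{id}_T)$.
\begin{enumerate}
\item The set $\trop(X_1)\cap\dots\cap\trop(X_r)$ is nonempty and connected through dimension $e-1$. In particular, it is path connected in the Euclidean topology and definably path connected in the order topology.
\item The stable intersection is the tropicalization of an irreducible $L$-variety of dimension $e$.
\end{enumerate}
\end{mainthm}

No transversality or general position is assumed. For $r=1$, the hypothesis says that $X_1$ lies in no translate of a proper subtorus, which can be arranged by shrinking $T$ unless $X_1$ is a point. Applying the theorem to each irreducible component of a connected variety gives~\cite[Theorems A and B]{FR}.

\begin{example}
The hypothesis holds in each of the following cases.
\begin{enumerate}
\item The $X_i$ are hypersurfaces, and the Minkowski sum of any $j\geq1$ of their Newton polytopes has dimension greater than $j$.
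\item The variety $X_1$ has dimension at least $r$ and lies in no translate of a proper subtorus, and $X_2,\dots,X_r$ are hypersurfaces with full-dimensional Newton polytopes.
\item We have $r=2$ and $\dim X_1+\dim X_2>\dim T$, and all images $\pi(X_i)$ have the largest possible dimension.
\end{enumerate}
\end{example}

The hypothesis is also necessary, once one asks that connectivity survive the addition of new coordinates. A \emph{refinement} of $X\subset T$ is an irreducible closed subvariety $X'\subset T\times\Gm^s$, for some $s\geq0$, whose projection to $T$ is a dense subset of $X$.

\begin{mainthm}\label{B}
For $r\geq2$ the following are equivalent.
\begin{enumerate}
\item We have $e(\pi)>0$ for every nontrivial quotient $\pi$.
\item For all $a_1,\dots,a_r\in T(K)$ and all refinements $X_i'$ of $a_iX_i$, the fiber product of the sets $\trop(X_i')$ over $N_\Gamma$ is nonempty and connected in the Euclidean topology.
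\end{enumerate}
\end{mainthm}

If some $e(\pi)$ is negative, then general translates of the $\trop(X_i)$ have no common point, and we make no claim about special translates. The next theorem covers all other cases.

\begin{mainthm}\label{C}
Suppose that $e(\pi)\geq0$ for every $\pi$. Then there is a largest quotient $\pi_0$ with $e(\pi_0)=0$. Let $\delta$ be the number of points in which general translates of the $\overline{\pi_0(X_i)}$ meet, and let $n_i$ be the number of irreducible components of a general fiber of $X_i\to\pi_0(X_i)$.

The set $\bigcap_i\trop(X_i)$ is nonempty, has at most $\delta n_1\cdots n_r$ definable path components, and each of them meets the stable intersection. The same is therefore true of its Euclidean path components.
\end{mainthm}

The method also sharpens the tropical Bertini theorem.

\begin{mainthm}\label{D}
Let $k=1$, and let $X\subset T$ be irreducible of dimension $d\geq2$. There are finitely many $(d-1)$-dimensional rational subspaces $V_1,\dots,V_s$ of $N_\RR$ with the following property. If $H$ is a rational subspace with $H+V_j=N_\RR$ for all $j$, then $\trop(X)\cap(w+H)$ is connected for every $w\in N_\RR$, and the stable intersection of $\trop(X)$ and $w+H$ is the tropicalization of an irreducible variety.
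\end{mainthm}

\begin{remark}{\bf (Earlier work).}
The earlier results on intersections that we know of are in rank $1$. Cartwright and Payne~\cite{CP} asked whether stable intersection preserves connectivity through codimension one. Jensen and Yu~\cite{JY} showed that it does for irreducible varieties over a trivially valued field, but not in general. Yu~\cite{Yu} gave a sufficient condition for hypersurfaces, based on the irreducibility of generic complete intersections; see also Khovanskii~\cite{Kho}. Again for hypersurfaces, Ren~\cite{Ren} proved that a nonempty stable intersection meets every component of the intersection. Theorems~\ref{A} and~\ref{C} extend these hypersurface results to all codimensions and ranks. The Bertini theorems of~\cite{MY,GHM} assert that the good hyperplanes are dense in the Euclidean topology. Theorem~\ref{D} gives a Zariski open set of good directions, and all of their translates, in every characteristic.
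\end{remark}

\begin{remark}{\bf (The method).}
Conditions on the dimensions of images in all quotients appear in Debarre's connectedness theorem for abelian varieties~\cite{Deb}. We borrow his strategy of showing that the Stein factorization of a difference map is unbranched. His argument uses properness and tangent spaces. Here the cells of the tropical varieties replace the tangent spaces, and a tropical line turns the local conclusion into a global one. The passage from rank $1$ to higher rank is model theoretic, in the spirit of~\cite{Duc12}.
\end{remark}

Section~\ref{sec:rank1} gives a criterion for the connectivity of tropical fibers and proves Theorem~\ref{D}. Theorems~\ref{A},~\ref{B} and~\ref{C} are proved in Section~\ref{sec:int}. We do not use the connectivity results of~\cite{FR}. Section~\ref{sec:hahn} shows that the Euclidean Hahn analytification used there can in fact be disconnected.

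\section{Stein factorization and connectivity of tropical fibers}\label{sec:rank1}

In this section $k=1$ and $K$ is complete. If $V$ is a variety with a morphism to a torus, and $A$ is a subset of the real cocharacter space, we write $V_A$ for the preimage of $A$ in the Berkovich space $V^\an$. A homomorphism of tori and its tropicalization are denoted by the same letter.

\subsection{Analytic preliminaries}
We use the following standard facts.
\begin{enumerate}
\item[(F1)] If $V$ is irreducible and finite over the torus, then $\trop$ is proper on $V^\an$, and its nonempty fibers are Zariski dense affinoid domains. If $V$ is the torus itself and $A$ is convex, then $V_A$ is connected.
\item[(F2)] A connected variety has connected analytification~\cite[\S3.4]{Ber}.
\item[(F3)] The analytification of a flat morphism is open~\cite[Theorem 9.2.3]{Duc18}. So is that of a quasi-finite morphism between irreducible varieties of equal dimension with normal target, by Zariski's main theorem and~\cite[Lemma 3.2.4]{Ber}.
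\item[(F4)] A connected affinoid domain in a normal irreducible variety remains connected when a proper closed subvariety is removed~\cite[\S\S3.3--3.4]{Ber}.
\item[(F5)] As $K$ is algebraically closed, connected affinoid spaces are geometrically connected~\cite[\S3.2]{Con}. Hence their products are connected.
\item[(F6)] The tropicalization of a geometrically irreducible variety of dimension $e$ over a complete field is pure of dimension $e$. It remains connected when finitely many polyhedra of dimension at most $e-2$ are removed~\cite{BG,CP}.
\end{enumerate}

\begin{definition}
Let $Y$ be irreducible and finite over a torus. A rational polyhedral complex $\Sigma$ with support $\trop(Y^\an)$ is \emph{adapted} to $Y$ if the number of connected components of $Y_w$ is constant on the relative interior of each maximal cell.
\end{definition}

\begin{proposition}\label{prop:adapted}
Adapted complexes exist. Subdivisions of adapted complexes are adapted, and a product of adapted complexes is adapted to the product variety.
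\end{proposition}

\begin{proof}
By Hrushovski and Loeser~\cite[Theorems 11.1.1 and 14.2.1]{HL}, there is a strong deformation retraction of $Y^\an$, preserving $\trop$, onto a subspace $\Upsilon$ with the following property. It can be identified with a subset of some $(\RR\cup\{\infty\})^s$ in such a way that $\Upsilon$ and $\trop|_\Upsilon$ are definable in the ordered group $\RR$. Thus $Y_w$ has as many components as the fiber of $\Upsilon$ over $w$.

Write the graph of $\trop|_\Upsilon$ as a finite union of convex definable sets, on each of which the same coordinates are infinite. Their fibers over $w$ are convex. The number of components is therefore determined by which of these fibers are nonempty and which of them meet the closures of which others. These are definable conditions on $w$, and any complex compatible with them is adapted. The claim on subdivisions is clear, and the claim on products follows from (F5).
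\end{proof}

\subsection{The Stein factorization}
Let $Y$ be a normal irreducible variety, finite over a torus $\mathbf T$, and let $\Sigma$ be adapted to $Y$. Let $f:\mathbf T\to B=\Gm^m$ be a homomorphism such that $Y\to B$ is dominant. In this section we put $e=\dim Y-m$.

Let $E$ be the normalization of $B$ in the algebraic closure of $K(B)$ in $K(Y)$. Since $Y$ is normal, we obtain morphisms
\[
Y\xrightarrow{\ h\ }E\longrightarrow B,
\]
where $h$ has geometrically irreducible generic fiber and $E\to B$ is finite. The map $E^\an\to B^\an$ is closed, and it is open by (F3). Together with (F1), this gives:
\begin{equation}\label{star}
\text{if $A\subset\RR^m$ is convex, every nonempty open and closed subset of $E_A$ maps onto $B_A$.}
\end{equation}
Let $\eta_b\in B^\an$ be the monomial valuation with weight $b\in\RR^m$. By~\eqref{star}, every component of $E_b$ contains a point over $\eta_b$. Such a point is a valuation on the function field $K(E)$.

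For $c\in E^\an$, let $\Theta_c\subset|\Sigma|$ be the tropicalization of the fiber $h^{-1}(c)$. Call a cell $\sigma$ of $\Sigma$ \emph{submersive} if $\dim f(\sigma)=m$. Call $c$ \emph{transverse} if $\Theta_c$ meets the relative interior of a submersive maximal cell.

Among the affine spans of the polyhedra $f(\sigma)$, call those of codimension one \emph{walls}. Let $Q\subset\RR^m$ be the union of the spans of codimension at least two and of the intersections of pairs of distinct walls. Then $\dim Q\leq m-2$. If $b\notin Q$, every cell that meets $f^{-1}(b)$ is either submersive or has an image spanning the unique wall through $b$.

\begin{theorem}\label{thm:stein}
Suppose that every point of $E^\an$ over $\eta_b$ is transverse whenever $b\notin Q$. Then, for every $b\in\RR^m$, the space $E_b$ is connected and contains exactly one point over $\eta_b$.
\end{theorem}

The proof rests on the following lemma, which says that $E$ does not branch at a transverse point.

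\begin{lemma}\label{lem:local}
Let $c\in E_b$ be transverse. There are a convex open neighborhood $O$ of $b$ and an open and closed subset $D\subset E_O$ containing $c$, such that $D\cap E_{b'}$ is nonempty and connected for all $b'\in O$.
\end{lemma}

\begin{proof}
Choose $y\in h^{-1}(c)$ such that $w=\trop(y)$ is interior to a submersive maximal cell $\sigma$. Choose a homomorphism $g:\mathbf T\to\Gm^e$ such that $(f,g)$ maps the affine span of $\sigma$ bijectively onto $\RR^m\times\RR^e$. For small convex open neighborhoods $O$ of $b$ and $O'$ of $g(w)$, the set $O\times O'$ corresponds to an open subset $\Omega$ of $|\Sigma|$ inside the interior of $\sigma$. Let $n$ be the number of components of $Y_w$. By properness we may assume that
\[
Y_\Omega=U_1\sqcup\dots\sqcup U_n,
\]
where each $U_j$ is open in $Y^\an$ and contains one component of $Y_w$.

Put $p=(h,g):Y\to E\times\Gm^e$ and $W=(E\times\Gm^e)_{O\times O'}$. We claim that $p(U_j)$ is open and closed in $W$. Since $U_j\to O\times O'$ is proper, so is $U_j\to W$, and its image is closed. Each fiber of $U_j\to W$ is a compact open subset of the analytification of a fiber of $p$. That fiber is affine, so the subset is a union of zero-dimensional connected components. Hence $U_j$ lies in the quasi-finite locus of $p$, and $p(U_j)$ is open by (F3).

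The projection $W\to E_O$ is open and surjective, and it has connected fibers. So $p(U_j)$ is the preimage of a nonempty open and closed set $D_j\subset E_O$. For $w'\in\Omega$ and $b'=f(w')$, it follows that
\[
h(U_j\cap Y_{w'})=D_j\cap E_{b'},
\]
and this set is nonempty by~\eqref{star}. Thus the $U_j$ divide $Y_{w'}$ into $n$ nonempty open sets. As $\Sigma$ is adapted, $Y_{w'}$ has exactly $n$ components, so each $U_j\cap Y_{w'}$ is connected. Therefore $D_j\cap E_{b'}$ is connected. Take $D=D_j$ for the index $j$ with $y\in U_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stein}]
We may assume that $m\geq1$.

\emph{Step 1: local triviality.} Let $b\notin Q$. Every component of $E_b$ contains a transverse point. Apply Lemma~\ref{lem:local} to one such point in each component, and shrink to a common convex neighborhood $O$. The pairwise intersections of the resulting sets $D$, and the complement of their union, are open and closed in $E_O$ and miss $E_b$. By~\eqref{star} they are empty. So $E_O$ is a disjoint union of open sets, each of which maps properly onto $O$ with connected fibers.

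\emph{Step 2: general fibers.} Let $\Lambda\subset\RR^m$ be the standard tropical line, with rays spanned by the basis vectors and by minus their sum. For a dense set of $b$, the tree $b+\Lambda$ misses $Q$. Fix such a $b$. Collapsing each component of each fiber of $E_{b+\Lambda}\to b+\Lambda$ to a point gives a covering space of $b+\Lambda$, by Step~1. This covering is trivial. Hence $E_b$ is connected if $E_{b+\Lambda}$ is.

A line in $\PP^m$ whose Pl\"ucker coordinates all have valuation zero meets $B$ in a curve with tropicalization $\Lambda$. Translating, we see that the lines with tropicalization $b+\Lambda$ are Zariski dense in the Grassmannian. By Bertini's theorem~\cite[Th\'eor\`eme 6.10]{Jou}, one of them has irreducible preimage in $E$. The analytification of this preimage is a connected subset of $E_{b+\Lambda}$ by (F2). By~\eqref{star}, it meets every component of every fiber over $b+\Lambda$. So $E_{b+\Lambda}$ is connected.

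\emph{Step 3: all fibers.} If some $E_b$ were disconnected, then by properness $E_O$ would be disconnected for a small ball $O$ around $b$. By~\eqref{star}, all fibers over $O$ would be disconnected, contrary to Step~2.

\emph{Step 4: uniqueness.} Suppose that two points of $E^\an$ lie over $\eta_b$. They give different valuations to some $z\in K[E]$. The minimal polynomial $P$ of $z$ over $K(B)$ is monic with coefficients in $K[B]$, and its Newton polygon at $\eta_b$ has at least two slopes. The same holds at $\eta_{b'}$ for $b'$ near $b$. Choose such a $b'$ outside the tropical hypersurfaces of the nonzero coefficients of $P$. Then $P$ has the same Newton polygon at all points of $B_{b'}$, so $\val(z)$ takes finitely many values on $E_{b'}$. It takes at least two, because every root of $P$ gives an extension of $\eta_{b'}$ to $K(E)$. This contradicts Step~3.
\end{proof}

\subsection{Tropical fibers}
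We now pass from $E_b$ to the polyhedral set $\Phi_b=|\Sigma|\cap f^{-1}(b)$. Let $Z_b$ be the fiber of $Y\to B$ over a point $\beta\in B(L)$ that induces the valuation $\eta_b$.

\begin{proposition}\label{prop:fibers}
The set $\Phi_b$ is a nonempty union of pure $e$-dimensional polyhedral sets, and each of its connected components meets $\trop(Z_b)$. Under the hypothesis of Theorem~\ref{thm:stein}, moreover:
\begin{enumerate}
\item $\Phi_b\smallsetminus\Delta$ is connected for every finite union $\Delta$ of polyhedra of dimension at most $e-2$;
\item all irreducible components of $Z_b$ have the same tropicalization.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E^\circ\subset E$ be a dense open set over which $h$ is flat, with geometrically irreducible fibers of dimension $e$. For a component $C$ of $E_b$, the set $C^\circ=C\cap(E^\circ)^\an$ is connected by (F4). Put $\Phi_C=\bigcup_{c\in C^\circ}\Theta_c$. By the density in (F1), the sets $\Phi_C$ cover $\Phi_b$.

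We claim that $\Phi_C\smallsetminus\Delta$ is connected. Suppose it is the disjoint union of open subsets $A_1$ and $A_2$. For $c\in C^\circ$, the set $\Theta_c\smallsetminus\Delta$ is nonempty and connected by (F6), so it meets exactly one $A_j$. The set of $c$ for which it meets $A_j$ is open, because $h^{-1}(C^\circ)\to C^\circ$ is open by (F3). Since $C^\circ$ is connected, one of the $A_j$ is empty.

The irreducible components of $Z_b$ are the fibers of $h$ over the lifts of $\beta$ to $E(L)$. Their tropicalizations are the sets $\Theta_c$ with $c$ over $\eta_b$, and every $C^\circ$ contains such a $c$. Taking $\Delta=\emptyset$ in the claim gives the first assertion. Statements (1) and (2) now follow from Theorem~\ref{thm:stein}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
We may complete $K$. Let $Y$ be the normalization of $X$, and choose an adapted complex $\Sigma$ in which no cell contains a line. Let $V_1,\dots,V_s$ be the direction spaces of its cells of dimension $d-1$. Given $H$, let $f:T\to B$ be the quotient by the corresponding subtorus. All cells of dimension $d-1$ or $d$ are submersive. In particular $Y\to B$ is dominant.

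Let $b\notin Q$. A cell of dimension $d-1$ meets $f^{-1}(b)$ in dimension at most $d-1-m=e-1$. A smaller cell meets it in dimension at most $(d-2)-(m-1)=e-1$. For $c$ over $\eta_b$, the set $\Theta_c$ has dimension $e$, so it meets the interior of a maximal cell. Thus $c$ is transverse, and Proposition~\ref{prop:fibers} applies. For $b=f(w)$, the intersection and the stable intersection in the theorem are $\Phi_b$ and $\trop(Z_b)$.
\end{proof}

\section{Intersections and connectivity theorems}\label{sec:int}

\subsection{The difference map}
Let $B=T^r/T$ be the quotient by the diagonal, let $f:T^r\to B$ be the projection, and let $G$ be the closure of $f(X_1\times\dots\times X_r)$. The fiber of $\prod X_i\to B$ over $f(t)^{-1}$ is isomorphic to $\bigcap t_iX_i$.

Let $x=(x_1,\dots,x_r)$ be the generic point of $\prod X_i$. The field $K(G)$ is generated by the coordinates of the ratios $x_i/x_1$. Hence the saturated sublattice
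\[
M_0=\{u\in M:\ \chi^u(x_i)\text{ is algebraic over }K(G)\}
\]
does not depend on $i$. Let $\pi_0:T\to T_0$ be the quotient with character lattice $M_0$. The following statement is purely algebraic. It is a toric analogue of the dimension criteria in~\cite{Deb}.

\begin{proposition}\label{prop:dim}
The codimension of $G$ in $B$ is $-e(\pi_0)$. The quotient $\pi_0$ minimizes $e$, and every quotient that minimizes $e$ factors through $\pi_0$.
\end{proposition}

\begin{proof}
We first show that $M_0=0$ implies $G=B$. Give $K$ the trivial valuation, and choose fan structures on the real tropicalizations of the $X_i$. Choose $b\in\trop(G)$ whose coordinates span a $\QQ$-vector space of dimension $\dim G$. Then $b$ lies in exactly one rational subspace $W$ of dimension at most $\dim G$, and it comes from a real valuation $v$ on the field $K(G)$.

If $G\neq B$, some nonzero character $(u_1,\dots,u_r)$ of $B$ vanishes on $W$. Say $u_j\neq0$. For every product of cones $\sigma=\prod\sigma_i$ with $b\in f(\sigma)$, the span of $f(\sigma)$ is $W$. So $u_j$ vanishes on $\sigma_j$. Thus every real valuation on $K(x)$ extending $v$ gives the value $0$ to $\chi^{u_j}(x_j)$. An element transcendental over $K(G)$ could be given any value, so $u_j\in M_0$, a contradiction.

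In general, write $T=T_0\times S$ and $x_i=(\bar x_i,s_i)$. Let $K'$ be the algebraic closure of $K(\bar x_1,\dots,\bar x_r)$, and let $F_i\subset S_{K'}$ be the irreducible variety with generic point $s_i$. Counting transcendence degrees shows that $(s_1,\dots,s_r)$ is generic in $\prod F_i$. By the definition of $M_0$, the fields $K'(s_2/s_1,\dots,s_r/s_1)$ and $K(G)$ have the same algebraic closure, and it contains no nontrivial character of $s_1$. The first part of the proof, applied to the $F_i$ over $K'$, gives
\[
\dim G=\sum_i\dim\pi_0(X_i)+(r-1)\dim S.
\]
This says that $\codim G=-e(\pi_0)$.

For any $\pi:T\to T'$, let $G'$ be the closure of the image of $G$ in $(T')^r/T'$. Then
\[
\codim G\ \geq\ \codim G'\ \geq\ -e(\pi).
\]
If $e(\pi)=e(\pi_0)$, then $\dim G'=\sum\dim\pi(X_i)$. In that case $\pi(x_1)$ is algebraic over $K(G')$, so $\pi$ factors through $\pi_0$.
\end{proof}

The trivial quotient has expected dimension $0$. Hence $G=B$ when all $e(\pi)$ are nonnegative, and in addition $M_0=0$ under the hypothesis of Theorem~\ref{A}.

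\subsection{Connectivity in rank one}
The next theorem contains Theorem~\ref{A}, which is the case $X_i'=X_i$ of its first part. We prove it first in rank $1$, and in general in Section~\ref{sec:transfer}.

\begin{theorem}\label{thm:main}
Let $X_i'$ be a refinement of $X_i$, let $I$ be the fiber product of the $\trop(X_i')$ over $N_\Gamma$, and put $e'=\sum\dim X_i'-(r-1)\dim T$. Let $t$ be generic.
\begin{enumerate}
\item Suppose that $e(\pi)>0$ for all nontrivial $\pi$. Then $I$ is nonempty and connected through dimension $e'-1$. The variety $\bigcap t_iX_i$ is nonempty, and its irreducible components all have dimension $e(\mathrm{id}_T)$ and the same tropicalization.
\item Suppose that $e(\pi)\geq0$ for all $\pi$. Then the stable intersection is nonempty and meets every definable path component of $\bigcap\trop(X_i)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof when $k=1$ and $K$ is complete]
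Let $Y$ be the product of the normalizations of the $X_i'$, and let $\mathbf T$ be the product of their ambient tori. Write $f$ also for the composite $\mathbf T\to T^r\to B$. In both cases $Y\to B$ is dominant by Proposition~\ref{prop:dim}, with generic fiber of pure dimension $e'$. We use the notation of Section~\ref{sec:rank1}. Then $I=\Phi_0$, and when $X_i'=X_i$ the stable intersection is identified with $\trop(Z_0)$. So (2) follows from the first assertion of Proposition~\ref{prop:fibers}.

For (1), we check the hypothesis of Theorem~\ref{thm:stein}. By Proposition~\ref{prop:adapted} we may take $\Sigma$ to be a product of complexes, one for each factor of $Y$. Let $b\notin Q$, and let $c$ lie over $\eta_b$. The set $\Theta_c$ is pure of dimension $e'$, while a submersive cell that is not maximal meets $f^{-1}(b)$ in dimension less than $e'$. If $b$ lies on no wall, it follows that $c$ is transverse.

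Suppose that $b$ lies on a wall. This wall is a level set of a nonzero character $(u_1,\dots,u_r)$ of $B$. Say $u_j\neq0$, and regard $u_j$ as a linear function on $|\Sigma|$ through the $j$th factor. Let $\sigma=\prod\sigma_i$ be a cell that meets $f^{-1}(b)$ and is not submersive. The character is constant on $\sigma$. Because $\sigma$ is a product, $u_j$ is constant on $\sigma$ as well. So $u_j$ takes only finitely many values on the union of these cells.

On the other hand $M_0=0$, so $\chi^{u_j}(x_j)$ is transcendental over $K(E)$. Hence $u_j$ maps $\Theta_c$ onto $\RR$, and it is nonconstant on some $e'$-dimensional polyhedron in $\Theta_c$. A general point of that polyhedron lies only in cells that are both submersive and maximal. So $c$ is transverse.

Proposition~\ref{prop:fibers} now applies. In any polyhedral structure on $I$, the maximal cells have dimension at least $e'$, and the complement of the $(e'-2)$-skeleton is connected. So $I$ is connected through dimension $e'-1$. The assertion on $\bigcap t_iX_i$ follows from Proposition~\ref{prop:fibers}(2) with $X_i'=X_i$.
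\end{proof}

\subsection{Model theoretic transfer}\label{sec:transfer}
In the language with sorts for the field and the value group, the theory of algebraically closed nontrivially valued fields eliminates quantifiers. It is complete once the characteristics of the field and of the residue field are fixed~\cite[Theorem 7.1]{HHM}.

In particular, for $v\in N_\Gamma$, the statement that $X$ has a point of valuation $v$ has the same truth value over all algebraically closed extensions with value group $\Gamma$ of a valued field of definition. This justifies the assumptions on $K$ made in the introduction, and it shows that $\trop(X)=\nu(X(K))$.

\begin{proof}[Proof of Theorem~\ref{thm:main} in general]
Fix the ambient tori and the monomials that occur in the equations of the $X_i$ and $X_i'$. Let $a$ be the tuple of coefficients. There is a complete algebraically closed field with value group $\RR$ and with the same characteristics as $K$, and the theorem holds over it. So it suffices to show that the hypotheses and conclusions are first-order conditions on $a$.

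We first remove $t$. For generic $t$ and a polynomial $P$, the valuation of $P(a,t)$ is the least valuation of its coefficients as a polynomial in $t$. By quantifier elimination, a first-order condition on $a$, on $t$ and on value group variables therefore becomes, for generic $t$, a first-order condition that does not involve $t$. Thus the stable intersection is independent of $t$ and is defined by one formula in $a$. The irreducible components of $\bigcap t_iX_i$ are cut out by boundedly many equations of bounded degree, so the assertion about them is also first-order in $a$.

Now consider the sets $\trop(X_i)$, $\bigcap\trop(X_i)$, $I$ and the stable intersection. By quantifier elimination, on each ambient space there are finitely many affine forms with the following properties. Their slopes are integral and independent of $a$, their constant terms are definable functions of $a$, and each of our sets is a union of \emph{cells}. Here a cell is a nonempty set obtained by prescribing the sign of every form. The direction space of a cell, and the face relation between cells, depend only on the sign vectors. Whether a given sign vector defines a cell contained in one of our sets is first-order in $a$. So every assertion about the directions and incidences of these cells is first-order in $a$.

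The connectivity statements proved in rank $1$ are of this kind. They say that the sets are closed under taking faces, and that their maximal cells have certain dimensions and are joined by chains of a certain type. The hypotheses on $e(\pi)$ are of this kind too, although there are infinitely many $\pi$. Indeed, $\dim\pi(X_i)$ is the largest dimension of the image under $\pi$ of a cell of $\trop(X_i)$. This holds in rank $1$ by~\cite{BG}, and so for each $\pi$ it holds in all models. Finally, being irreducible and being a refinement are constructible conditions on $a$.
\end{proof}

\subsection{The boundary case}

\begin{proof}[Proof of Theorem~\ref{C}]
The quotient $\pi_0$ is the one given by Proposition~\ref{prop:dim}. By Theorem~\ref{thm:main}(2), it suffices to write the stable intersection as a union of $\delta n_1\cdots n_r$ definably path connected sets.

Write $T=T_0\times S$ and $t_i=(\bar t_i,s_i)$, and let $K'$ be the algebraic closure of $K(\bar t_1,\dots,\bar t_r)$ in $L$. Then $(s_1,\dots,s_r)$ is generic over $K'$. The map $\prod\overline{\pi_0(X_i)}\to T_0^r/T_0$ is dominant, and its source and target have the same dimension. So $\bigcap\bar t_i\,\overline{\pi_0(X_i)}$ consists of $\delta$ points $p\in T_0(K')$, and each $\bar t_i^{-1}p$ is a generic point of $\overline{\pi_0(X_i)}$ over $K$. Therefore $\bigcap t_iX_i$ is the union of the $\delta n_1\cdots n_r$ varieties
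\[
\{p\}\times(s_1F_1\cap\dots\cap s_rF_r),
\]
where $F_i\subset S_{K'}$ runs over the components of the fiber of $X_i$ over $\bar t_i^{-1}p$.

If $S$ is trivial, these varieties are points. Otherwise let $S'\subsetneq S$ be a subtorus and let $\pi:T\to T/S'$ be the quotient. The image of $F_i$ in $S/S'$ has dimension $\dim\pi(X_i)-\dim\pi_0(X_i)$. The expected dimension for $F_1,\dots,F_r$ in $S/S'$ is thus $e(\pi)-e(\pi_0)$, which is positive by the maximality of $\pi_0$. By Theorem~\ref{A}(2), each of the displayed varieties has the tropicalization of an irreducible variety. This is definably path connected by the case $r=1$ of Theorem~\ref{A}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Translation does not change $e(\pi)$, so (1) implies (2) by Theorem~\ref{thm:main}.

Conversely, assume (2), and suppose that $e(\pi)\leq0$ for a nontrivial quotient $\pi:T\to T'$. The product of the sets $\pi(\trop X_i)$ has dimension at most $(r-1)\dim T'$. After replacing the $X_i$ by general translates, the intersection of these sets is therefore finite. By (2), the set $J=\bigcap\trop(X_i)$ is nonempty for all translates, which forces $e(\pi)=0$. Since $r\geq2$, some $\pi(X_i)$ has positive dimension. Say that the character $\chi^u$ of $T'$ is nonconstant on $X_1$. The linear function $u$ takes finitely many values on $J$.

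Choose $\alpha\in K^\times$ with $\nu(\alpha)+u>0$ on $J$, and let
\[
X_1'=\{(x,y)\in X_1\times\Gm:\ y^2-y=\alpha\chi^u(x)\}.
\]
Distinct $\alpha$ give distinct separable quadratic extensions of $K(\chi^u)$, and only finitely many of these embed in $K(X_1)$. So we may choose $\alpha$ such that $X_1'$ is irreducible. Put $X_i'=X_i$ for $i\geq2$. Over a point $v\in J$, the valuation of $y$ takes exactly the two values $0$ and $\nu(\alpha)+\langle u,v\rangle$. It is thus a nonconstant continuous function with finitely many values on the fiber product of the $\trop(X_i')$. This contradicts (2).
\end{proof}

\section{Comparison with the Hahn analytification}\label{sec:hahn}

\subsection{The Euclidean topology}
For affine $X$, let $X^\fH_\#$ be the set of valuations $K[X]\to\Gamma\sqcup\{\infty\}$ extending $\nu$. As in~\cite{FR}, give it the weakest topology for which all evaluation maps are continuous, where $\Gamma\sqcup\{\infty\}$ has the extended Euclidean topology. One might hope to obtain Theorem~\ref{A} from the connectivity of a subspace of $X^\fH_\#$. This fails already for $r=1$.

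\begin{proposition}
Let $k=2$, and let $K$ be any field with a valuation in $\Gamma$ and an element $a$ such that $\nu(a)=(0,1)$. Then $(\Gm)^\fH_\#$ is disconnected.
\end{proposition}

\begin{proof}
Let $z$ be the coordinate on $\Gm$, and let $U$ be the open set on which the first coordinate of $\val(z)$ is positive. The monomial valuations show that $U$ and its complement are nonempty. On $U$ we have $\val(z-a^n)=(0,n)$ for all $n\geq1$. Conversely, these equalities imply that $\val(z)\geq(0,n)$ for all $n$, which forces the first coordinate of $\val(z)$ to be positive. So $U$ is an intersection of closed sets.
\end{proof}

\begin{remark}
The Euclidean connectivity of $X^\fH_\#$ asserted in~\cite[Theorem C]{FR} therefore does not hold as stated. The lexicographic minimum is not continuous in the Euclidean topology, so monomial valuations do not depend continuously on their weights. The conclusions of~\cite[Theorems A and B]{FR} for geometrically connected varieties are unaffected, as they follow from Theorem~\ref{A}.
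\end{remark}

\begin{thebibliography}{GHM+}

\bibitem[Ber]{Ber} V.~Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

\bibitem[BG]{BG} R.~Bieri and J.~Groves, \emph{The geometry of the set of characters induced by valuations}, J. Reine Angew. Math. 347 (1984).

\bibitem[CP]{CP} D.~Cartwright and S.~Payne, \emph{Connectivity of tropicalizations}, Math. Res. Lett. 19 (2012).

\bibitem[Con]{Con} B.~Conrad, \emph{Irreducible components of rigid spaces}, Ann. Inst. Fourier 49 (1999).

\bibitem[Deb]{Deb} O.~Debarre, \emph{Fulton--Hansen and Barth--Lefschetz theorems for subvarieties of abelian varieties}, J. Reine Angew. Math. 467 (1995).

\bibitem[Duc12]{Duc12} A.~Ducros, \emph{Espaces de Berkovich, polytopes, squelettes et mod\`eles}, Confluentes Math. 4 (2012).

\bibitem[Duc18]{Duc18} A.~Ducros, \emph{Families of Berkovich spaces}, Ast\'erisque 400 (2018).

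\bibitem[EKL]{EKL} M.~Einsiedler, M.~Kapranov and D.~Lind, \emph{Non-Archimedean amoebas and tropical varieties}, J. Reine Angew. Math. 601 (2006).

\bibitem[FR]{FR} T.~Foster and D.~Ranganathan, \emph{Hahn analytification and connectivity of higher rank tropical varieties}, arXiv:1504.07207.

\bibitem[FH]{FH} W.~Fulton and J.~Hansen, \emph{A connectedness theorem for projective varieties, with applications to intersections and singularities of mappings}, Ann. of Math. 110 (1979).

\bibitem[GHM+]{GHM} F.~Gandini, M.~Hering, D.~Maclagan, F.~Mohammadi, J.~Rajchgot, A.~Wheeler and J.~Yu, \emph{Toric and tropical Bertini theorems in positive characteristic}, arXiv:2111.13214.

\bibitem[HHM]{HHM} D.~Haskell, E.~Hrushovski and D.~Macpherson, \emph{Stable domination and independence in algebraically closed valued fields}, Lecture Notes in Logic 30, Cambridge Univ. Press, 2008.

\bibitem[HL]{HL} E.~Hrushovski and F.~Loeser, \emph{Non-Archimedean tame topology and stably dominated types}, Ann. of Math. Stud. 192, Princeton Univ. Press, 2016.

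\bibitem[JY]{JY} A.~Jensen and J.~Yu, \emph{Stable intersections of tropical varieties}, J. Algebraic Combin. 43 (2016).

\bibitem[Jou]{Jou} J.-P.~Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progr. Math. 42, Birkh\"auser, 1983.

\bibitem[Kho]{Kho} A.~Khovanskii, \emph{Newton polytopes and irreducible components of complete intersections}, Izv. Math. 80 (2016).

\bibitem[MY]{MY} D.~Maclagan and J.~Yu, \emph{Higher connectivity of tropicalizations}, Math. Ann. 384 (2022).

\bibitem[OP]{OP} B.~Osserman and S.~Payne, \emph{Lifting tropical intersections}, Doc. Math. 18 (2013).

\bibitem[Ren]{Ren} Y.~Ren, \emph{On intersections and stable intersections of tropical hypersurfaces}, arXiv:2302.12335.

\bibitem[Yu]{Yu} J.~Yu, \emph{Do most polynomials generate a prime ideal?}, J. Algebra 459 (2016).

\end{thebibliography}

\end{document}
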